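\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,eucal}

\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\e}[1]{{\rm e}^{#1}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{An elementary construction of the semicontinuous trace on almost
local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Guido and Isola that Roe's
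functional on an amenable open manifold regularizes to a semicontinuous
semifinite trace on the C$^*$-algebra of almost local operators. Additivity
and the trace identity are both deduced from one inequality for pairs of
operators, by continuous functional calculus alone. As an application, we
recover the formula for the trace of the heat semigroup.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

In this paper we give an elementary proof of the main result of Guido and
Isola (\cite{GI}, Theorem 4.2). It states that, on an open manifold of bounded
geometry with a regular exhaustion, the regularization of Roe's functional is
a semicontinuous semifinite trace on the norm closure of the finite
propagation operators, and is zero on the compact ones. We keep the
hypotheses, the algebra and the regularized functional of \cite{GI}.

Traces per unit volume entered index theory with Atiyah's work on coverings
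\cite{Atiyah}, where the kernel of an invariant operator is integrated over a
fundamental domain. Roe \cite{Roe} dispensed with the group by averaging along
an exhaustion. His functional $\f$ is tracial on uniformly smoothing
operators, but it does not behave well under norm limits. Guido and Isola
therefore replaced it by the supremum $\tau$ of the bounded positive
functionals that it dominates, and then made $\tau$ semifinite. The resulting
trace underlies their theory of Novikov--Shubin numbers for open manifolds
\cite{GI,GI2}.

A supremum of positive functionals is always semicontinuous and subadditive.
The difficulty is to show that $\tau$ is additive and tracial, and in
\cite{GI} these are separate problems. Additivity comes from the theory of
weights \cite{Combes}, through a directedness theorem of Quaegebeur and
Verding \cite{QV}. For the trace property, a two-sided estimate for $\f$ under
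approximate unitaries of finite propagation is transferred to $\tau$; it is
then used to prove unitary invariance, first of the domain of $\tau$ and then
of its values. Semifiniteness is obtained at the end from a normal trace on
the von~Neumann algebra of the GNS representation.

Our proof needs none of these tools. We observe that
$$
\f(ATA^*)+\f(BTB^*)\leq\f(T)\qquad\text{if}\quad A^*A+B^*B\leq1,
$$
for $T\geq0$ and $A,B$ of finite propagation. On the functionals dominated by
$\f$ this extends by continuity to all almost local $A,B$, and one
substitution turns it into
$$
\tau(XX^*)+\tau(YY^*)\leq\tau(X^*X+Y^*Y).
$$
For $Y=0$ this gives the trace identity, and for positive $X,Y$ it gives the
missing half of additivity. A similar substitution takes care of
semifiniteness.

The ingredients have close precedents. The case $B=0$ of the first inequality
is Proposition 2.12 of \cite{GI}, and we prove the general case by adapting
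the computation of Lemma 2.11 there. The substitution
$A=X(T+\eps)^{-1/2}$ is the classical device behind factorization and Riesz
decomposition in C$^*$-algebras (\cite{Pedersen}, Section 1.4). Related
general constructions of semicontinuous traces start from a weight which is
already semicontinuous (\cite{Pedersen}, 5.2.7), or already a trace
(\cite{BK}, Remark 2.27; \cite{ERS}, Lemma 3.1). Here we assume neither: the
inequality for pairs, on a dense subspace, is enough.

Section \ref{sec:prelim} fixes the notation. The proof consists of
Proposition \ref{p:pair}, Theorem \ref{t:trace} and Proposition
\ref{p:semifinite}, which are put together in Theorem \ref{t:main}. We close
with a short derivation of the heat trace formula (\cite{GI}, Theorem 4.4).

\section{Open manifolds and almost local operators}\label{sec:prelim}

\subsection{Preliminaries}

Throughout, $M$ is a connected, complete, noncompact Riemannian manifold of
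C$^\infty$-bounded geometry: its injectivity radius is positive, and the
curvature tensor and each of its covariant derivatives are bounded.

The main theorem uses only two consequences of this. Closed bounded subsets of
$M$ are compact, by completeness. Moreover $\vol(M)=\infty$, since $M$
contains infinitely many disjoint balls of a fixed small radius, and their
volumes have a positive lower bound by volume comparison \cite{Chavel}.

For $\Omega\subset M$ and $r\geq0$, let
$\Omega(r):=\{x\in M:\dist(x,\Omega)\leq r\}$. This set is closed, and it is
compact if $\Omega$ is bounded.

A {\it weight} on a C$^*$-algebra $\ca$ is an additive, positively homogeneous
map $\sigma:\ca_+\to[0,\infty]$ with $\sigma(0)=0$. It is a {\it trace} if
$\sigma(XX^*)=\sigma(X^*X)$ for all $X\in\ca$, and it is {\it semifinite} if
$$
\sigma(T)=\sup\{\sigma(S):0\leq S\leq T,\ \sigma(S)<\infty\},\qquad T\in\ca_+.
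$$
{\it Semicontinuous} always means lower semicontinuous for the norm topology.

\subsection{Finite propagation}

Let $F$ be a hermitian vector bundle of finite rank over $M$. For a Borel set
$\Omega$, denote by $E_\Omega$ the projection of $L^2(F)$ onto the sections
vanishing outside $\Omega$.

\begin{Dfn}
A bounded operator on $L^2(F)$ has {\it propagation at most $r$} if, for each
compact $K\subset M$, it maps sections supported in $K$ to sections supported
in $K(r)$. We write $\ca_0$ for the unital $^*$-algebra of operators of finite
propagation. Its norm closure $\ca=\ca(F)$ is the C$^*$-algebra of {\it almost
local} operators \cite{GI}.
\end{Dfn}

If $A$ has propagation at most $r$, then, for every Borel set $\Omega$,
\begin{equation}\label{e:prop}
E_\Omega A=E_\Omega AE_{\Omega(r)}.
\end{equation}
Indeed $E_\Omega A$ annihilates the sections with compact support in the open
set $M\setminus\Omega(r)$, and these are dense in the range of
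$1-E_{\Omega(r)}$. Note also that every compact operator $T$ lies in $\ca$,
being the norm limit of $E_KTE_K\in\ca_0$ as the ball $K$ increases to $M$.

\section{An inequality for Roe's functional}\label{sec:roe}

We first recall Roe's functional, with the domain given to it in \cite{GI}.
For $K$ compact and $r>0$, let $K(-r)$ be the closure of
$\{x\in M:\dist(x,M\setminus K)>r\}$.

\begin{Dfn}{\rm \cite{Roe}}
Compact sets $K_1\subset K_2\subset\cdots$ with union $M$ form a {\it regular
exhaustion} $\ck$ if $\vol(K_n(r))/\vol(K_n(-r))\to1$ for every $r>0$.
\end{Dfn}

Fix such an exhaustion and put $v_n:=\vol(K_n)$. Then $v_n\to\infty$, and we
may discard the finitely many terms with $v_n=0$. Fix also a generalized limit
$\Lim_\omega$, that is, a state on $\ell^\infty(\mathbb N)$ which vanishes on
the sequences tending to zero. Each bounded operator $T\geq0$ on $L^2(F)$
determines a Borel measure
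$$
\mu_T(\Omega):=\Tr(E_\Omega TE_\Omega)=\Tr(T^{1/2}E_\Omega T^{1/2})
\in[0,\infty].
$$

\begin{Dfn}\label{d:phi}
Let $\cj_{0+}$ be the set of those $T\geq0$ for which $\mu_T$ is finite on
compact sets, the sequence $\mu_T(K_n)/v_n$ is bounded, and
\begin{equation}\label{e:shell}
\mu_T(K_n(r_1)\setminus K_n(-r_2))=o(v_n)\qquad\text{for all }r_1,r_2>0.
\end{equation}
{\it Roe's functional} is $\f(T):=\Lim_\omega\mu_T(K_n)/v_n$ for
$T\in\cj_{0+}$, and $\f(T):=\infty$ for all other $T\geq0$.
\end{Dfn}

Since $\mu_{S+T}=\mu_S+\mu_T$, a sum of two positive operators is in
$\cj_{0+}$ exactly when both summands are, and $\f$ is a weight.

It is convenient to restate (\ref{e:shell}) in terms of the collars
$\partial_sK:=K(s)\cap(M\setminus K)(s)$. For $0<r_1,r_2\leq s$ we have
$K(r_1)\setminus K(-r_2)\subset\partial_sK\subset K(s)\setminus K(-2s)$, so
(\ref{e:shell}) says that $\mu_T(\partial_sK_n)=o(v_n)$ for all $s>0$. The
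definition of the collars and the triangle inequality give
\begin{equation}\label{e:collar}
K(r)\subset K\cup\partial_rK,\qquad (\partial_sK)(r)\subset\partial_{s+r}K.
\end{equation}

\begin{Dfn}
Two elements $A,B$ of a unital C$^*$-algebra form a {\it contractive pair} if
$A^*A+B^*B\leq1$.
\end{Dfn}

\begin{Prop}\label{p:pair}
For every contractive pair $A,B$ in $\ca_0$,
\begin{equation}\label{e:pair}
\f(ATA^*)+\f(BTB^*)\leq\f(T),\qquad T\in\ca_+.
\end{equation}
\end{Prop}

\begin{proof}
We may assume $T\in\cj_{0+}$. Put $S:=ATA^*+BTB^*$, and let $r>0$ bound the
propagation of $A$ and $B$. By (\ref{e:prop}), for every Borel set $\Omega$,
$$
A^*E_\Omega A+B^*E_\Omega B
=E_{\Omega(r)}(A^*E_\Omega A+B^*E_\Omega B)E_{\Omega(r)}\leq E_{\Omega(r)}.
$$
As $\Tr(ZZ^*)=\Tr(Z^*Z)$ for every bounded $Z$, it follows that
$$
\mu_S(\Omega)=\Tr\bigl(T^{1/2}(A^*E_\Omega A+B^*E_\Omega B)T^{1/2}\bigr)
\leq\mu_T(\Omega(r)).
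$$
Thus $\mu_S$ is finite on compact sets and, by (\ref{e:collar}),
$$
\mu_S(K_n)\leq\mu_T(K_n)+o(v_n),\qquad
\mu_S(\partial_sK_n)\leq\mu_T(\partial_{s+r}K_n)=o(v_n).
$$
Hence $S\in\cj_{0+}$ and $\f(S)\leq\f(T)$.
\end{proof}

\section{Contractive pairs and traces on C$^*$-algebras}\label{sec:abstract}

In this section $\ca$ is any unital C$^*$-algebra, $\ca_0$ is a dense linear
subspace, and $\f$ is a weight on $\ca$. Let $\cf$ be the set of bounded
positive functionals $\psi$ on $\ca$ with $\psi\leq\f$ on $\ca_+$; it contains
$0$. The two successive regularizations of $\f$ are given, for $T\in\ca_+$, by
\begin{align}
\tau(T)&:=\sup\{\psi(T):\psi\in\cf\},\label{e:tau}\\
\bar\tau(T)&:=\sup\{\tau(S):0\leq S\leq T,\ \tau(S)<\infty\}.\label{e:taubar}
\end{align}
Clearly $\bar\tau\leq\tau\leq\f$, and $\bar\tau(T)=\tau(T)$ whenever
$\tau(T)<\infty$.

\begin{Thm}\label{t:trace}
If $\f$ satisfies $(\ref{e:pair})$ for all contractive pairs in $\ca_0$, then
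$\tau$ is a semicontinuous trace on $\ca$.
\end{Thm}

\begin{proof}
Being a supremum of bounded positive functionals, $\tau$ is semicontinuous,
positively homogeneous and subadditive, and $\tau(0)=0$.

Let $\psi_1,\psi_2\in\cf$. For a contractive pair $A,B$ in $\ca_0$, the
hypothesis gives
\begin{equation}\label{e:psi}
\psi_1(ATA^*)+\psi_2(BTB^*)\leq\f(T),\qquad T\in\ca_+.
\end{equation}
Every contractive pair in $\ca$ is a limit of contractive pairs in $\ca_0$:
approximate it by $A_k,B_k\in\ca_0$, and divide these by
$\max\{1,\|A_k^*A_k+B_k^*B_k\|^{1/2}\}$. The left side of (\ref{e:psi}) is
continuous in $A$ and $B$, so (\ref{e:psi}) holds for every contractive pair
in $\ca$. In other words, the functional
$\psi_1(A\,\cdot\,A^*)+\psi_2(B\,\cdot\,B^*)$ belongs to $\cf$. We may
therefore replace $\f$ by $\tau$ in (\ref{e:psi}).

Now, given $X,Y\in\ca$ and $\eps>0$, take
$$
T:=X^*X+Y^*Y,\qquad A:=X(T+\eps)^{-1/2},\qquad B:=Y(T+\eps)^{-1/2}.
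$$
Then $A^*A+B^*B=T(T+\eps)^{-1}\leq1$, while $ATA^*=XX^*-\eps AA^*$ and
$BTB^*=YY^*-\eps BB^*$. Letting $\eps\to0$, we get
$\psi_1(XX^*)+\psi_2(YY^*)\leq\tau(T)$. The supremum over $\psi_1$ and
$\psi_2$ yields
$$
\tau(XX^*)+\tau(YY^*)\leq\tau(X^*X+Y^*Y).
$$
Taking for $X,Y$ the square roots of two positive elements, we see that $\tau$
is superadditive, hence additive. Taking $Y=0$, we get
$\tau(XX^*)\leq\tau(X^*X)$, and equality follows on exchanging $X$ and $X^*$.
\end{proof}

The existence of the semifinite regularization is classical (\cite{Dixmier},
Section~6). Here is a direct proof.

\begin{Prop}\label{p:semifinite}
If $\tau$ is a semicontinuous trace, then $\bar\tau$ is a semicontinuous
semifinite trace.
\end{Prop}

\begin{proof}
Let $\cc:=\{C\in\ca:0\leq C\leq1,\ \tau(C^2)<\infty\}$. We claim that
\begin{equation}\label{e:sandwich}
\bar\tau(XX^*)\leq\sup_{C\in\cc}\tau(CXX^*C)\leq\bar\tau(X^*X),
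\qquad X\in\ca.
\end{equation}
For the first inequality, let $0\leq S\leq XX^*$ with $\tau(S)<\infty$. Then
$C_\eps:=S^{1/2}(S+\eps)^{-1/2}$ is in $\cc$, because $C_\eps^2\leq S/\eps$.
Since $\|C_\eps SC_\eps-S\|\leq\eps$, semicontinuity gives
$$
\tau(S)\leq\sup_{\eps>0}\tau(C_\eps SC_\eps)
\leq\sup_{\eps>0}\tau(C_\eps XX^*C_\eps).
$$
The second inequality holds because, for $C\in\cc$, we have
$X^*C^2X\leq X^*X$ and
$\tau(X^*C^2X)=\tau(CXX^*C)\leq\|X\|^2\tau(C^2)<\infty$.

Exchanging $X$ and $X^*$ shows that the three terms of (\ref{e:sandwich}) are
equal. So $\bar\tau$ satisfies the trace identity, and it is the supremum of
the semicontinuous weights $\tau(C\cdot C)$. In particular it is
semicontinuous, positively homogeneous and subadditive. By (\ref{e:taubar}) it
is also superadditive, and it is semifinite because it agrees with $\tau$
wherever $\tau$ is finite.
\end{proof}

The next two remarks serve only to match our formulation with that of
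\cite{GI}. Both arguments are standard.

\begin{rem}\label{r:ideal}
Let $\sigma$ be a trace on $\ca$, extended linearly to its {\it domain} $\cj$,
the span of $\cj_+:=\{T\in\ca_+:\sigma(T)<\infty\}$. Then $\cj$ is a two-sided
ideal, and $\sigma(AB)=\sigma(BA)$ for $A\in\cj$, $B\in\ca$. Indeed, for
$T\in\cj_+$,
$$
\sigma(BTB^*)=\sigma(T^{1/2}B^*BT^{1/2})\leq\|B\|^2\sigma(T),
$$
with equality if $B$ is unitary. The identity
$4BT=\sum_{k=0}^3i^k(B+i^k)T(B+i^k)^*$ shows that the self-adjoint space $\cj$
is an ideal. For a unitary $U$ we then have
$\sigma(UA)=\sigma(U(AU)U^*)=\sigma(AU)$, and the unitaries span $\ca$.
\end{rem}

\begin{rem}\label{r:gns}
In \cite{GI} the second regularization is realized as $\tr\circ\pi$. Here
$\pi$ is the GNS representation of $\tau$, and $\tr$ is a normal trace on
$\pi(\ca)''$ with $\tr\circ\pi=\tau$ on the domain $\cj$ of $\tau$. This is
the functional (\ref{e:taubar}). Indeed $\bar\tau\leq\tr\circ\pi$ by
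monotonicity. Conversely, the ideal $\cj$ contains an increasing approximate
unit $(e_\lambda)$ for its closure (\cite{Dixmier}, 1.7.2). If
$\tau(X^*X)<\infty$, then $XX^*\in\cj$, so $e_\lambda X\to X$ in norm, and
$\tau(X^*e_\lambda X)\to\tau(X^*X)$ by semicontinuity. Thus
$\pi(e_\lambda)\nearrow1$, and normality gives
$$
\tr(\pi(T))=\sup_\lambda\tau(T^{1/2}e_\lambda T^{1/2})\leq\bar\tau(T),
\qquad T\in\ca_+.
$$
\end{rem}

\section{The trace on almost local operators and the heat semigroup}

We return to $\ca=\ca(F)$ and to Roe's functional $\f$, restricted to $\ca_+$.
Its regularization is $\Tr_\ck:=\bar\tau$, defined by (\ref{e:tau}) and
(\ref{e:taubar}). By Remark \ref{r:gns}, this is the functional so denoted in
\cite{GI}.

\begin{Thm}[Guido--Isola]\label{t:main}
Let $\ck$ be a regular exhaustion of an open manifold $M$ of
C$^\infty$-bounded geometry, and let $F\to M$ be a hermitian vector bundle of
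finite rank. For every generalized limit, $\Tr_\ck$ is a semicontinuous
semifinite trace on $\ca(F)$. Its domain is a two-sided ideal containing
$\cj_{0+}\cap\ca(F)$, and $\Tr_\ck(AB)=\Tr_\ck(BA)$ for $A$ in the domain and
$B\in\ca(F)$. All compact operators lie in the domain and have trace zero.
\end{Thm}

\begin{proof}
The first assertion follows from Proposition \ref{p:pair}, Theorem
\ref{t:trace} and Proposition \ref{p:semifinite}. The second follows from
Remark \ref{r:ideal} and $\Tr_\ck\leq\f$.

If $T\geq0$ has finite rank, then $\mu_T(M)<\infty$. Since $v_n\to\infty$, we
get $T\in\cj_{0+}$ and $\Tr_\ck(T)\leq\f(T)=0$. By semicontinuity $\Tr_\ck$
vanishes on the positive compact operators, hence on their linear span.
\end{proof}

We conclude by computing the trace of the heat semigroup of the Laplacian
$\Delta_p$ on $p$-forms, so that now $F=\Lambda^pT^*M$. For this application
we quote two analytic facts.
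\begin{itemize}
\item[$(a)$] The operator $\cos(s\sqrt{\Delta_p})$ has propagation at most
$|s|$ \cite{Chernoff}.
\item[$(b)$] Under C$^\infty$-bounded geometry, $g(\sqrt{\Delta_p})$ has a
smooth, uniformly bounded kernel for every even Schwartz function $g$
(\cite{Roe}, Section 2).
\end{itemize}
If $g\geq0$ in $(b)$ and $k$ is the kernel of $T=g(\sqrt{\Delta_p})$, then
$\mu_T$ has the bounded density $\tr k(x,x)$, where $\tr$ is now the fibre
trace. By regularity of $\ck$, it follows that $T\in\cj_{0+}$.

As in \cite{GI}, Proposition 4.3, we bound $\tau$ from below by functionals
$\f(B\cdot B^*)$. We build $B$ from the wave operators, in the manner of
\cite{CGT,Roe}, so that the required estimate becomes a scalar inequality.

\begin{Thm}[Guido--Isola]\label{t:heat}
For every $t>0$, the operator $\e{-t\Delta_p}$ lies in the domain of
$\Tr_\ck$. If $H_p(t,x,y)$ is its kernel, then
$$
\Tr_\ck(\e{-t\Delta_p})
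=\Lim_\omega\frac1{\vol(K_n)}\int_{K_n}\tr H_p(t,x,x)\,dx.
$$
\end{Thm}

\begin{proof}
Write
$$
T:=\e{-t\Delta_p}
=(4\pi t)^{-1/2}\int_{\mathbb R}\e{-s^2/4t}\cos(s\sqrt{\Delta_p})\,ds.
$$
Truncating the integral and using $(a)$, we see that $T\in\ca$. By $(b)$,
$\f(T)$ is finite and equals the right side of the stated formula. It remains
to show that $\f(T)\leq\tau(T)$, for then $\Tr_\ck(T)=\tau(T)=\f(T)$.

Let $\rho$ be a smooth even probability density supported in $[-1,1]$, and put
$\chi(\lambda):=\int\rho(s)\cos(s\lambda)\,ds$. This is a real even Schwartz
function with $|\chi|\leq1$ and
$$
1-\chi(\lambda)^2\leq2(1-\chi(\lambda))\leq\lambda^2.
$$
For $\eps>0$, the operator $B:=\chi(\eps\sqrt{\Delta_p})$ is a self-adjoint
contraction. It lies in $\ca_0$ by $(a)$, and $\f(B^2)<\infty$ by $(b)$. Hence
$\f(B\cdot B)$ extends to a bounded positive functional on $\ca$, which is
dominated by $\f$ by Proposition \ref{p:pair} applied to the pair $B,0$. Thus
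$\f(BTB)\leq\tau(T)$. Functional calculus gives
$T\leq BTB+\eps^2\Delta_p\e{-t\Delta_p}$, so that
$$
\f(T)\leq\tau(T)+\eps^2\f(\Delta_p\e{-t\Delta_p}).
$$
The coefficient of $\eps^2$ is finite by $(b)$, and we let $\eps\to0$.
\end{proof}

\end{document}
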